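\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumitem}
\usepackage[section]{algorithm}
\usepackage{algpseudocode}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\CLP}{\mathit{CLP}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\spn}{\operatorname{span}}

\title{Lazy Local Search for Restricted Assignment\\ with a Gap in the Job Sizes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the restricted assignment problem, every job has a size and a set of
machines on which it may run, and the makespan is to be minimized. For
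instances with sizes $1$ and $\epsilon$ we give a polynomial time algorithm
with ratio $(5+\epsilon)/3+\zeta$, for any fixed $\zeta>0$. As
$\epsilon\to0$ the guarantee tends to $5/3$, the upper bound that Jansen,
Land and Maack proved non-constructively for the integrality gap of the
Configuration LP. The earlier polynomial time guarantees in this regime were
$1+\sqrt3/2$ (Annamalai) and then $7/4$ (Bamas, Lindermayr, Megow, Rohwedder
and Schl\"oter).

The algorithm needs only a gap in the job sizes. It therefore also gives the
ratio $2-1/(6k)+\zeta$ whenever at most $k$ distinct sizes exceed half of the
optimum, whatever the smaller jobs are.
\end{abstract}

\section{Introduction}

An instance of \textsc{restricted assignment makespan minimization} has
machines $M$ and jobs $J$. A job $j$ has a size $p_j>0$ and must be placed on
a machine from a given set $\Gamma(j)\subseteq M$. The objective is the
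largest total size placed on one machine. Lenstra, Shmoys and
Tardos~\cite{LST90} gave a $2$-approximation, and no smaller constant is known
to be achievable in polynomial time. A ratio below $3/2$ is NP-hard to
achieve, already for the sizes $1$ and $1/2$~\cite{EKS14}.

More is known about the value of the optimum than about finding schedules.
Svensson~\cite{Sve12} bounded the integrality gap of the Configuration
LP~\cite{BS06} by $33/17$, using a local search that is not known to run in
polynomial time. Jansen and Rohwedder~\cite{JR20} lowered the bound to $11/6$
and came arbitrarily close to it in quasi-polynomial time. In the
\emph{$(1,\epsilon)$-case}, where all sizes are $1$ or $\epsilon\in(0,1)$,
Svensson's bound is $5/3+\epsilon$, and Jansen, Land and Maack~\cite{JLM16}
improved it to $5/3$. These two bounds are again non-constructive.

Polynomial time algorithms for the $(1,\epsilon)$-case began with Chakrabarty,
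Khanna and Li~\cite{CKL15}, whose ratio is a small constant below $2$.
Annamalai~\cite{Ann16} obtained $1+(\sqrt{3-2\epsilon}+\epsilon)/2+\zeta$ by a
lazy local search, and $17/9+\zeta$ for all $\epsilon$. The best guarantee we
know of is $7/4+\zeta$, due to Bamas, Lindermayr, Megow, Rohwedder and
Schl\"oter~\cite{BLMRS24}, who reduce the problem to a matroid version of
max-min fair allocation. For large $\epsilon$, a bipartite matching does
better and gives $2-\epsilon$ (see~\cite{Ann16}). The hard regime is therefore
that of small $\epsilon$.

\paragraph{Our Results.} The main theorem improves on~\cite{Ann16} for every
$\epsilon$, and on~\cite{BLMRS24} for every $\epsilon<1/4$.

\begin{theorem}\label{thm:main}
For every fixed $\zeta>0$, the $(1,\epsilon)$-case has a deterministic
polynomial time approximation algorithm with ratio
\[\frac53+\frac{\epsilon}{3}+\zeta.\]
The exponent of the running time does not depend on $\epsilon$.
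\end{theorem}

Combining it with the matching algorithm, and using integrality of the loads,
gives the following.

\begin{theorem}\label{thm:balanced}
For every fixed $\epsilon\neq1/4$, the $(1,\epsilon)$-case has a polynomial
time approximation algorithm with ratio strictly below $7/4$. If $\epsilon=1/k$
for a fixed integer $k\ge2$, the ratio $1+\lfloor(2k+1)/3\rfloor/k$ is
achievable. This is at most $5/3$ unless $k\equiv1\pmod 3$.
\end{theorem}

At $\epsilon=1/4$ we obtain exactly $7/4$, so at this one value we only remove
the additive $\zeta$ from the known bound.

Both theorems follow from a statement about arbitrary job sizes. It says that
a gap of width $g$ in the sizes saves $g/3$ over the bound $\tau+p_{\max}$
of~\cite{LST90}. Here $\CLP(\tau)$ is the Configuration LP with target
makespan $\tau$.

\begin{theorem}\label{thm:gap}
Fix $\zeta>0$. Suppose we are given an instance and numbers
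$0\le\alpha<\beta\le p_{\max}\le\tau<2\beta$ such that no job has a size in the
open interval $(\alpha,\beta)$. In deterministic polynomial time we can either
report correctly that $\CLP(\tau)$ is infeasible, or find a schedule of
makespan at most
\[\tau+p_{\max}-\frac{\beta-\alpha}{3}+\zeta\tau.\]
\end{theorem}

\begin{corollary}\label{cor:sizes}
For every fixed $\zeta>0$ there is a polynomial time algorithm that has ratio
$2-1/(6k)+\zeta$ on every instance in which at most $k\ge1$ distinct job sizes
exceed half of the optimal makespan.
\end{corollary}

As far as we know, no polynomial time ratio bounded away from $2$ was
previously available even for three sizes. The case $k=1$ includes all
instances whose sizes are powers of two. There we match the quasi-polynomial
$11/6+\zeta$ of~\cite{JR20} in polynomial time.

\paragraph{Our Techniques.} The search is an alternating tree in the tradition
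of Haxell~\cite{Hax95} and Asadpour, Feige and Saberi~\cite{AFS12}. To place a
big job, we ask some machines, called \emph{requests}, to give away small jobs.
Other machines may be too full to take these jobs. Their big jobs must then
move, which creates the next layer of requests.

The constant $5/3$ comes from Svensson's accounting~\cite{Sve12}, also used
in~\cite{JLM16,JR20}. A request has a deficit against the LP, and this deficit
is paid by a distinct full machine, which has a surplus. The polynomial running
time comes from lazy updates and signature vectors, as in~\cite{AKS17,Ann16}.
We treat the big jobs as a matroid, following Davies, Rothvoss and
Zhang~\cite{DRZ20}. Small jobs move along increasing distance labels, a
standard device from flow algorithms that was used for scheduling by Gairing,
Monien and Woclaw~\cite{GMW07}.

Our contribution is to keep Svensson's one-to-one payment intact under lazy
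updates. Two things must hold at once. Each request needs its own paying
machine for as long as it waits. Also, a request may reserve only boundedly
many machines, since otherwise a few requests could rule out all the others.
We achieve both by giving each movable job of a request a \emph{witness}
machine, and by reserving a machine only when it has witnessed a constant
volume. (Cheng and Mao's limited blocking~\cite{CM19} serves a related purpose
in max-min allocation.) In addition, we exchange big jobs as soon as possible
and delay only the movement of small jobs. A short rank argument then replaces
the disjoint path decompositions of~\cite{Ann16}.

\paragraph{Organization.} Section~\ref{sec:prelims} fixes notation. The
algorithm is given in Sections~\ref{sec:reloc} and~\ref{sec:search} and is
analyzed in Section~\ref{sec:analysis}. Sections~\ref{sec:proofs}
and~\ref{sec:balance} derive the statements above.
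Section~\ref{sec:conclusion} describes what remains open.

\section{Preliminaries}\label{sec:prelims}

\subsection{Notation and Conventions}

Let $m=|M|$, $n=|J|$ and $p_{\max}=\max_jp_j$, and let $\OPT$ be the optimal
makespan. For a function $f$ and a set $S$, write $f(S)=\sum_{s\in S}f(s)$. For
indexed sets, $S_{\le t}=S_0\cup\dots\cup S_t$. We abbreviate $S\cup\{a\}$ by
$S+a$ and $S\setminus\{b\}$ by $S-b$.

We use one standard fact about matroids. If $B$ is a basis and $a\notin B$,
then $B+a$ contains a unique circuit $K$, and $B+a-b$ is a basis for every
$b\in K$.

\subsection{The Configuration Linear Program}

A \emph{configuration} of machine $i$ is a set $C$ of jobs with $p(C)\le\tau$
and $i\in\Gamma(j)$ for all $j\in C$. The program $\CLP(\tau)$ has a variable
$x_{iC}\ge0$ for each machine and each of its configurations, subject to
\begin{equation}\label{eq:clp}
\sum_Cx_{iC}\le1\quad(i\in M),\qquad
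\sum_i\sum_{C\ni j}x_{iC}=1\quad(j\in J).
\end{equation}
Subsets of configurations are configurations, so this is equivalent to the
usual version that covers each job at least once. The program is feasible for
$\tau\ge\OPT$. Our algorithm never solves it. It does call the following
result.

\begin{theorem}[\cite{LST90}]\label{thm:lst}
Given an instance and a number $\tau$, one can in polynomial time either find a
schedule of makespan at most $\tau+p_{\max}$, or conclude that no fractional
assignment has all loads at most $\tau$. In the second case $\CLP(\tau)$ is
infeasible.
\end{theorem}

\section{Instances with a Gap}

We now prove Theorem~\ref{thm:gap}. Scale the sizes so that $\tau=1$, and let
$g=\beta-\alpha\le1$. If $\zeta\ge g/3$, then Theorem~\ref{thm:lst} already
suffices. So assume $\zeta<g/3$ and put
\begin{equation}\label{eq:params}
\delta=\frac g3-\zeta,\qquad R=1-\delta,\qquad z=\beta-\delta-\zeta,\qquad
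\mu=\frac{\zeta^3}{10}.
\end{equation}
The makespan we aim for is $R+p_{\max}$. Note that $\delta>0$ and
$\delta+\zeta\le1/3$. Also $1/3<z\le\beta$, because $z=\beta-g/3\ge2\beta/3$.

Jobs of size at least $\beta$ are \emph{big} and the others are \emph{small}.
Since $\beta>1/2$, a configuration contains at most one big job. For each big
job $j$ we create a \emph{dummy} machine $d_j$, and we let $D$ be the set of
dummies. Call a subset of $M\cup D$ \emph{independent} if its members can be
matched to distinct big jobs, where $j$ may be matched to $d_j$ or to a machine
of $\Gamma(j)$. This defines a transversal matroid in which $D$ is a basis.
Independence can be tested, and circuits found, by bipartite matching.

\begin{definition}[Partial schedule]
A \emph{partial schedule} consists of a basis $B$ and an assignment of each
small job $j$ to a machine of $\Gamma(j)$. The total size $\lambda(i)$ of the
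small jobs on a machine $i\in M$ must be at most
\[c(i)=\begin{cases}R,&i\in B,\\ R+p_{\max},&i\notin B.\end{cases}\]
\end{definition}

A partial schedule with $B\subseteq M$ yields a schedule of makespan at most
$R+p_{\max}$, by matching the big jobs to $B$. To obtain a first partial
schedule, take $B=D$ and apply Theorem~\ref{thm:lst} to the small jobs alone.
Either $\CLP(1)$ is infeasible, or all loads are at most
$1+\alpha\le R+p_{\max}$. It remains to drive the dummies out of $B$.

\subsection{Job Relocations}\label{sec:reloc}

The search maintains layers $0,\dots,\ell$. Layer $t$ has a set $S_t$ of
machines, a subset $A_t\subseteq S_t\setminus B$ of \emph{requests}, and a
counter $u_t$. We always have $S_0\subseteq D$ and $A_0=\emptyset$, while
$S_t\subseteq M$ for $t\ge1$.

Jobs are moved only by the procedure \textsc{Settle}, which acts on the last
layer. For $\ell=0$ it sets $S_0\gets S_0\cap B$ and $u_0\gets0$.

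For $\ell\ge1$, consider the directed graph on $M\setminus S_{\le\ell-1}$ with
an arc $(i,k)$ whenever some small job $j$ on $i$ has $k\in\Gamma(j)$. Let
$\dist(i)$ be the distance from $A_\ell$ to $i$ in this graph. Both the graph
and the distances always refer to the current state. \textsc{Settle} applies
the following operations, in any order, until neither applies.

\begin{description}
\item[Release.] Take $a\in A_\ell$ with $\lambda(a)\le R$ and remove it from
$A_\ell$. Let $K$ be the circuit in $B+a$. If $K$ meets $S_{\le\ell-1}$, let
$t$ be the \emph{smallest} index with $K\cap S_t\ne\emptyset$, choose
$b\in K\cap S_t$, set $B\gets B+a-b$, and increase $u_t$ by one. Otherwise
leave $B$ as it is.
\item[Push.] Take a small job $j$ on a machine $i$ at finite distance, and a
machine $k\in\Gamma(j)\setminus S_{\le\ell-1}$ with $\dist(k)=\dist(i)+1$ and
$\lambda(k)+p_j\le c(k)$. Move $j$ to $k$.
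\end{description}
Finally, it lets $S_\ell$ be the set of machines at finite distance and sets
$u_\ell\gets0$. Both operations keep the partial schedule valid.

\begin{proposition}\label{prop:settle}
During a call of \textsc{Settle} with $\ell\ge1$, no distance decreases. The
call takes polynomial time. When it ends,
\[\lambda(a)>R\quad(a\in A_\ell),\qquad
\lambda(k)>c(k)-\alpha\quad(k\in S_\ell\setminus A_\ell).\]
\end{proposition}

\begin{proof}
A Release removes a source, which decreases no distance. A Push of $j$ from $i$
to $k$ creates only arcs $(k,k')$ with $k'\in\Gamma(j)$. Any such $k'$ already
had distance at most $\dist(i)+1=\dist(k)$, so no distance decreases. Hence the
distance of the machine holding a given job never decreases, and it increases
whenever that job is pushed. There are thus at most $nm$ Pushes and at most $m$
Releases.

The first inequality holds because no Release applies. For the second, the last
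arc of a shortest path to $k$ gives a small job that would be pushed to $k$ if
it fit.
\end{proof}

\subsection{The Local Search}\label{sec:search}

The requests of a new layer are chosen by Algorithm~\ref{alg:select}, which
moves no jobs. It grows a set $X$ of reserved machines. A small job $j$ on a
machine $i\notin X$ is \emph{trapped} if $\Gamma(j)\subseteq X+i$. A machine
$a\in M\setminus(X\cup B)$ is \emph{addable} if
\begin{enumerate}[label=(\roman*)]
\item $(B\setminus S_{\le\ell})\cup A\cup\{a\}$ is independent, and
\item the trapped jobs on $a$ have total size at most $R-\zeta$.
\end{enumerate}
We call one pass through the loop of Algorithm~\ref{alg:select} a \emph{round}.
The complete search is Algorithm~\ref{alg:search}.

\begin{algorithm}[ht]
\caption{\textsc{Select}: choose the requests of the next layer.}
\label{alg:select}
\begin{algorithmic}[1]
\State $A\gets\emptyset$, $X\gets S_{\le\ell}$. No job has a witness yet.
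\While{there is an addable machine $a$}
\State For each small job $j$ on $a$ that is not trapped, choose a
\emph{witness} $w(j)\in\Gamma(j)\setminus(X+a)$.
\State Add $a$ to $A$ and to $X$.
\State Add to $X$ every machine $k$ with $p(\{j:w(j)=k\})\ge\zeta^2$.
\label{step:reserve}
\EndWhile
\State \Return $A$.
\end{algorithmic}
\end{algorithm}

\begin{algorithm}[ht]
\caption{\textsc{LocalSearch}: remove all dummies from $B$.}
\label{alg:search}
\begin{algorithmic}[1]
\State Take the first partial schedule. Set $\ell\gets0$, $S_0\gets D$,
$u_0\gets0$.
\While{$S_0\ne\emptyset$}\Comment{Main loop}
\State $A\gets$ \textsc{Select}.
\State If $|A|<2\mu|S_{\le\ell}|$, stop and report that $\CLP(1)$ is
infeasible.\label{step:fail}
\State Set $\ell\gets\ell+1$ and $A_\ell\gets A$, and call \textsc{Settle}.
\While{some $t<\ell$ has $u_t\ge\mu|S_t|$}\Comment{Inner loop}
\State Take the smallest such $t$, discard all later layers, set
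$\ell\gets t$, and call \textsc{Settle}.
\EndWhile
\EndWhile
\State \Return the partial schedule.
\end{algorithmic}
\end{algorithm}

Discarding a layer does not undo any change to the partial schedule. No dummy
ever enters $B$, so $B\cap D\subseteq S_0$ at all times. Thus $B\subseteq M$
when the main loop ends.

\subsection{Running Time Analysis}\label{sec:analysis}

A \emph{checkpoint} is the beginning of an iteration of the main loop. At a
checkpoint $S_0\ne\emptyset$, $u_\ell=0$, and $u_t<\mu|S_t|$ for all $t<\ell$.
We regard the initialization as a call of \textsc{Settle} on layer $0$.

\subsubsection{Basic Invariants}

\begin{proposition}\label{prop:inv}
Outside the calls of \textsc{Settle}, the following hold for every layer $t$.
\begin{enumerate}[label=(\alph*)]
\item\label{inv:frozen} The sets $S_0,\dots,S_\ell$ are disjoint. Since the
last call on layer $t$, there has been no change to $S_{\le t}$, to $A_t$, or
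to the small jobs on any machine of $S_{\le t}$. In that time the set
$B\cap S_t$ has gained no element and has lost exactly $u_t$ elements.
\item\label{inv:closed} Every small job $j$ on a machine of $S_{\le t}$ has
$\Gamma(j)\subseteq S_{\le t}$.
\item\label{inv:shrink} A further call on layer $t$ replaces $S_t$ by a subset
of itself.
\item\label{inv:request} No machine in $A_t$ has received a small job since it
was selected.
\end{enumerate}
\end{proposition}

\begin{proof}
A call on a layer before $t$ is preceded by discarding layer $t$. A call on a
layer after $t$ moves small jobs only outside $S_{\le t}$, and adds to $B$ only
machines outside $S_{\le t}$. It records each removal from $B\cap S_t$ in
$u_t$. This gives~\ref{inv:frozen}.

When a call on layer $t\ge1$ ends, every machine that is eligible for a small
job on $S_t$ lies in $S_{\le t-1}$ or at finite distance. Together
with~\ref{inv:frozen} and induction on $t$, this gives~\ref{inv:closed}.

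By~\ref{inv:closed}, all machines at finite distance lie in the old $S_t$ when
a further call begins. Distances do not decrease, so~\ref{inv:shrink} follows
for $t\ge1$, and it is clear for $t=0$. Finally, requests have distance $0$, so
no Push ends at one of them. This gives~\ref{inv:request}.
\end{proof}

\subsubsection{The Surplus of a Layer}

The witnesses guarantee that, up to a small error, requests make up at most
half of a layer.

\begin{lemma}\label{lem:partners}
After every call of \textsc{Settle} on a layer $t\ge1$,
\[|A_t|\le|S_t\setminus A_t|+\zeta|S_t|.\]
\end{lemma}

\begin{proof}
Consider the execution of \textsc{Select} that created the layer, and let
$a\in A_t$. The machine $a$ now has $\lambda(a)>R$, and it holds only jobs that
it held when it was selected. Of these, the jobs without a witness were trapped
and have total size at most $R-\zeta$. So $a$ still holds jobs with witnesses,
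of total size more than $\zeta$. These witnesses lie outside $S_{\le t-1}$ and
at distance at most one. Hence they belong to $S_t$.

Call a job $j$ \emph{decisive} if $w(j)$ entered $X$ in the same round in which
it was chosen as the witness of $j$. Such a witness entered $X$ in
Step~\ref{step:reserve}, so it was never selected as a request. A machine
enters $X$ only once, so decisive jobs of different requests have different
witnesses. Therefore at most $|S_t\setminus A_t|$ members of $A_t$ still hold a
decisive job.

For a fixed machine $k$, the non-decisive jobs with witness $k$ have total size
less than $\zeta^2$. Indeed, they all received their witness in rounds at whose
end $k$ was still below the threshold of Step~\ref{step:reserve}. So the
non-decisive jobs with a witness in $S_t$ have total size at most
$\zeta^2|S_t|$. Each member of $A_t$ without a decisive job holds more than
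$\zeta$ of this volume, and there are thus at most $\zeta|S_t|$ such members.
\end{proof}

Define the \emph{value} of a set $S\subseteq M\cup D$ by
\[\val(S)=\lambda(S\cap M)+z|B\cap S|-|S\cap M|.\]
The value is additive over disjoint sets.

\begin{lemma}\label{lem:value}
At every checkpoint, $\val(S_{\le\ell})\ge\frac\zeta2|S_{\le\ell}|$.
\end{lemma}

\begin{proof}
We show that $\val(S_t)\ge\zeta|S_t|/2$ for each $t$. For $t=0$ we have
$\val(S_0)\ge z(1-\mu)|S_0|$, which suffices because $z>1/3>\zeta$.

Let $t\ge1$, and first consider the end of the last call on layer $t$. By
Proposition~\ref{prop:settle}, a request has value more than $R-1=-\delta$. A
machine of $S_t\setminus A_t$ that belongs to $B$ has value more than
\[R-\alpha+z-1=g-2\delta-\zeta=\delta+2\zeta.\]
A machine of $S_t\setminus A_t$ outside $B$ has value more than
$R+p_{\max}-\alpha-1$. This is at least as large, since $p_{\max}\ge z$.

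Write $s=|S_t|$ and $y=|S_t\setminus A_t|$. Lemma~\ref{lem:partners} says that
$|A_t|\le y+\zeta s$, and hence $2y\ge(1-\zeta)s$. So at that moment
\[\val(S_t)\ge(\delta+2\zeta)y-\delta(y+\zeta s)=2\zeta y-\delta\zeta s
\ge\zeta(1-\zeta-\delta)s\ge\tfrac23\zeta s.\]
By Proposition~\ref{prop:inv}\ref{inv:frozen}, the value has since dropped by
$zu_t\le\mu s\le\zeta s/6$.
\end{proof}

\subsubsection{Many Requests Are Available}

\begin{theorem}\label{thm:many}
If $\CLP(1)$ is feasible, then every execution of \textsc{Select} returns a set
$A$ with $|A|\ge2\mu|S_{\le\ell}|$.
\end{theorem}

\begin{proof}
Write $S=S_{\le\ell}$ and $W=B\setminus S$, and let $X$ be the final set of
reserved machines. A machine holds small jobs of total size at most $2$, so the
jobs with witnesses have total size at most $2|A|$. Consequently
\begin{equation}\label{eq:reserved}
|X\setminus S|\le(1+2/\zeta^2)\,|A|.
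\end{equation}
Fix a solution $x$ of~\eqref{eq:clp}. For $i\in M$, let $h(i)$ be the total
weight of those configurations of $i$ that contain a big job.

\paragraph{Big jobs.} A configuration contains at most one big job, so $x$
induces a fractional matching of all big jobs into $M$, with degree $h(i)$ at
machine $i$. By integrality of the bipartite matching polytope, $h$ is a convex
combination of indicator vectors of bases contained in $M$. The set
$F=\spn(W\cup A)$ has rank $|W|+|A|$, so a basis has at most that many elements
in $F$. Therefore
\begin{equation}\label{eq:rank}
h(M\setminus F)\ge|B|-|W|-|A|=|B\cap S|-|A|.
\end{equation}

\paragraph{Small jobs.} Let $Y=M\setminus(X\cup F)$. A machine $i\in Y$ is not
in $B$, because $B\subseteq S\cup W\subseteq X\cup F$. It satisfies
condition~(i), because $i\notin F$. As it is not addable, the set $P_i$ of its
trapped jobs has $p(P_i)>R-\zeta$.

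A configuration with a big job contains at most $1-\beta$ of the volume of
$P_i$. Hence the volume of $P_i$ that $x$ places on machines other than $i$ is
at least
\[h(i)\bigl(p(P_i)-(1-\beta)\bigr)\ge h(i)(R-\zeta-1+\beta)=z\,h(i).\]
All of this volume lands on $X\cap M$, since the jobs are trapped.

\paragraph{The volume on $X$.} The solution $x$ places the following on
$X\cap M$.
\begin{itemize}
\item All small jobs that the partial schedule has on $S$, by
Proposition~\ref{prop:inv}\ref{inv:closed}. Their volume is $\lambda(S\cap M)$.
\item Volume at least $z\,h(Y)$ from the sets $P_i$ with $i\in Y$.
\item Big jobs of volume at least $\beta\,h(X\cap M)\ge z\,h(X\cap M)$.
\end{itemize}
No job is counted twice: the first two items concern small jobs, and the
partial schedule keeps the sets involved on different machines. Each machine
carries volume at most $1$ in $x$, and $M\setminus F\subseteq X\cup Y$. Thus
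\[\lambda(S\cap M)+z\,h(M\setminus F)\le|X\cap M|=|S\cap M|+|X\setminus S|.\]
With~\eqref{eq:rank} and~\eqref{eq:reserved}, this becomes
\[\val(S)\le z|A|+|X\setminus S|\le(2+2/\zeta^2)\,|A|.\]
Lemma~\ref{lem:value} and $\zeta<1/3$ now give
\[|A|\ge\frac{\zeta^3}{4(1+\zeta^2)}|S|\ge\frac{\zeta^3}{5}|S|=2\mu|S|.\qedhere\]
\end{proof}

\subsubsection{Layers Stay Large}

The rest of the analysis does not assume that $\CLP(1)$ is feasible.

\begin{lemma}\label{lem:large}
At every checkpoint, $|A_{t+1}|\ge\mu|S_{\le t}|$ for all $0\le t<\ell$.
\end{lemma}

\begin{proof}
The set $S_{\le t}$ has not changed since layer $t+1$ was created. Let $A$ be
the set of requests of that layer at its creation, so that
$|A|\ge2\mu|S_{\le t}|$ by Step~\ref{step:fail}. We follow the independent set
$W=B\setminus S_{\le t}$ from that moment on. Its initial value $W^0$ is
disjoint from $A$, and $W^0\cup A$ is independent.

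Every Release since then has concerned a machine $a\notin S_{\le t}$. Let $K$
be its circuit.
\begin{itemize}
\item If $K$ meets $S_{\le t}$, then the choice of the smallest index removes
an element of $S_{\le t}$ from $B$. So $W$ becomes $W+a$, and one of
$u_0,\dots,u_t$ increases.
\item Otherwise $K\subseteq W+a$. Then $a\in\spn(W)$, and $W$ either stays the
same or becomes $W+a-b$ with $b\in K$. Its size and its span are unchanged.
\end{itemize}
In both cases $\spn(W)$ loses no element and contains $a$ afterwards. The
current $W$ therefore spans the independent set $W^0\cup(A\setminus A_{t+1})$.
It follows that
\[|A\setminus A_{t+1}|\le|W|-|W^0|\le u_0+\dots+u_t<\mu|S_{\le t}|.\qedhere\]
\end{proof}

\subsubsection{Counting Iterations}

Let $\Phi_t$ be the value that $|S_t|+|B\cap S_t|+|A_t|$ had at the end of the
last call of \textsc{Settle} on layer $t$. The sets $A_t$ and $B\cap S_t$ are
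disjoint subsets of $S_t$, so $|S_t|\le\Phi_t\le2|S_t|$. By
Lemma~\ref{lem:large}, all layers are nonempty at a checkpoint. With
$\rho=1/(1-\mu/2)$, the \emph{signature} of a checkpoint is
\[(s_0,\dots,s_\ell,\infty),\qquad s_t=\lfloor\log_\rho\Phi_t\rfloor.\]

\begin{lemma}\label{lem:decrease}
The signature decreases lexicographically from each checkpoint to the next.
\end{lemma}

\begin{proof}
If the inner loop is not entered, the entry $\infty$ is replaced by a finite
one and the earlier entries are unchanged.

Otherwise, let $t$ be the last index chosen in the inner loop. Layer $t$
existed at the earlier checkpoint, and $s_0,\dots,s_{t-1}$ are unchanged.
Before the new call on layer $t$, the set $B\cap S_t$ had lost
$u_t\ge\mu|S_t|\ge\mu\Phi_t/2$ elements. The call does not enlarge $S_t$, by
Proposition~\ref{prop:inv}\ref{inv:shrink}. Each machine that it adds to $B$ is
removed from $A_t$. So the new $\Phi_t$ is at most the old one minus $u_t$.
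This is at most $1/\rho$ times the old one, and $s_t$ decreases.
\end{proof}

\begin{lemma}\label{lem:count}
At most $(m+n)^{O(\mu^{-2}\log(1/\mu))}$ signatures can occur.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:large} gives $|S_{\le t+1}|\ge(1+\mu)|S_{\le t}|$, and so
$\ell=O(\mu^{-1}\log(m+n))$. It also gives
$\Phi_{t+1}\ge\mu|S_t|\ge\mu\Phi_t/2$. Hence $s_{t+1}\ge s_t-q$, where
$q=\lceil\log_\rho(2/\mu)\rceil=O(\mu^{-1}\log(1/\mu))$.

The numbers $s_t+(q+1)t$ are therefore strictly increasing nonnegative
integers. They are bounded by some $N=O(\mu^{-2}\log(1/\mu)\log(m+n))$. The set
of these numbers is a subset of $\{0,\dots,N\}$, and it determines the
signature.
\end{proof}

\subsection{Proofs of the Main Results}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
An iteration of the main loop takes polynomial time, since each pass through
the inner loop lowers $\ell$. By Lemmas~\ref{lem:decrease}
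and~\ref{lem:count}, there are $(m+n)^{O(\zeta^{-6}\log(1/\zeta))}$ iterations.
A report in Step~\ref{step:fail} is correct by Theorem~\ref{thm:many}. If no
report is made, the search ends with $B\subseteq M$. This yields a schedule of
makespan at most $R+p_{\max}=1+p_{\max}-g/3+\zeta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that a job of size $1$ is present, since equal sizes are handled
optimally by a maximum flow. The optimum is one of the numbers
$a+b\epsilon\ge1$ with integers $0\le a,b\le n$. We try each of them as $\tau$
and keep the best schedule found. Consider $\tau=\OPT$.

If $\tau\ge2$, Theorem~\ref{thm:lst} gives makespan at most
$\tau+1\le3\tau/2$. If $\tau<2$, Theorem~\ref{thm:gap} applies with
$\alpha=\epsilon$ and $\beta=1$. Since $\tau\ge1$, it gives makespan at most
\begin{equation}\label{eq:additive}
\tau+\frac{2+\epsilon}{3}+\zeta\tau
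\le\Bigl(\frac{5+\epsilon}{3}+\zeta\Bigr)\tau.\qedhere
\end{equation}
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sizes}]
Let $\eta=\min\{1,\zeta\}/4$. We try all $\tau=(1+\eta)^sp_{\max}$ with integer
$s\ge0$ and $\tau\le(1+\eta)np_{\max}$, and keep the best schedule found. One
of these values satisfies $\OPT\le\tau\le(1+\eta)\OPT$. Consider that value.

If $p_{\max}\le\tau/2$, Theorem~\ref{thm:lst} gives makespan at most $3\tau/2$.
Otherwise let $q_1<\dots<q_r=p_{\max}$ be the sizes above $q_0=\tau/2$, so that
$r\le k$. Let $(\alpha,\beta)$ be a longest interval among the
$(q_{i-1},q_i)$. It contains no job size, it has $\beta>\tau/2$, and its length
is at least $(p_{\max}-\tau/2)/k$. Theorem~\ref{thm:gap} with accuracy $\eta$
gives makespan at most
\[\tau+p_{\max}-\frac{p_{\max}-\tau/2}{3k}+\eta\tau
\le\Bigl(2-\frac1{6k}+\eta\Bigr)\tau.\]
Here we used that the left side increases with $p_{\max}\le\tau$. In both cases
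the makespan is at most $(2-1/(6k)+\zeta)\OPT$.
\end{proof}

\subsection{Large and Reciprocal Values of $\epsilon$}\label{sec:balance}

\begin{proof}[Proof of Theorem~\ref{thm:balanced}]
As before, we may assume that $\tau=\OPT\ge1$ is known. We may also assume
$\tau<2$, since otherwise Theorem~\ref{thm:lst} gives the ratio $3/2$, which is
at most each of the claimed ratios.

For $\epsilon<1/4$, apply Theorem~\ref{thm:main} with $\zeta<(1/4-\epsilon)/3$.

For $\epsilon>1/4$, use the matching algorithm from~\cite{Ann16}. Give each
machine one slot for an arbitrary job and $\lfloor\tau/\epsilon\rfloor-1$ slots
for jobs of size $\epsilon$. An optimal schedule fits into these slots. Any
matching of all jobs to slots of eligible machines has makespan at most
$\tau+1-\epsilon\le(2-\epsilon)\tau$.

Finally let $\epsilon=1/k$, and take $\zeta=1/(8k)$ in the left side
of~\eqref{eq:additive}. The makespan exceeds $\tau$ by less than
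$\frac1k\bigl(\frac{2k+1}{3}+\frac14\bigr)$. Both the makespan and $\tau$ are
multiples of $1/k$, so the excess is at most $\lfloor(2k+1)/3\rfloor/k$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

For small $\epsilon$, lazy local search comes arbitrarily close to the
non-constructive bound $5/3$, and it extends to any bounded number of job
sizes. Two natural statements remain beyond this paper.

The first is a $3/2$-approximation for two sizes, which would be optimal unless
$\mathrm P=\mathrm{NP}$. We have neither proved nor refuted it. Even a ratio
below $7/4$ at $\epsilon=1/4$ remains open, and so our guarantee, maximized
over all $\epsilon$, is still $7/4$. To beat it when $\OPT=1$, a machine with a
big job could keep only two small jobs. In the count of Lemma~\ref{lem:value},
a request would then have a deficit of one small job and its paying machine a
surplus of exactly one. Nothing would be left over to force the layers to grow.

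The second is a constant ratio below $2$ for arbitrary sizes. Our proof treats
all big jobs as interchangeable, which is what allows a fixed matroid to
describe them. The gap $\beta-\alpha$ pays for this in Lemma~\ref{lem:value}.
If the sizes fill the interval between $\OPT/2$ and $\OPT$ densely, the
improvement in Theorem~\ref{thm:gap} vanishes.

\end{document}
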